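\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[title]{appendix}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Selection of the slowest of three dispersers\\ in networks and nonlocal habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Organisms disperse between patches, along channels, or by long jumps. We consider three species that compete for a heterogeneous resource and differ only in their rates of dispersal, and we prove that the slowest one excludes the other two for a general class of symmetric Markov dispersal operators. The class contains all finite connected symmetric patch networks, nonlocal and fractional dispersal, diffusion with lossy or lethal boundaries, and diffusion with drift on river trees. No restriction is placed on the three distinct rates. This settles the three-species case of the slow-dispersal conjecture in these settings; the case of the Neumann Laplacian was recently settled by Qi and Wang. The proof rests on an inequality between the population histories at two sites, which does not involve the habitat.
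\end{abstract}

\section{Introduction}

Resources in natural habitats are unevenly distributed, and random movement tends to carry individuals from rich sites to poor ones. Hastings \cite{Hastings} showed that this favors slower movement in an environment that is constant in time. Dockery, Hutson, Mischaikow and Pernarowski \cite{DHMP} studied the competition system
\begin{equation}\label{dhmp}
\partial_t u_i=d_i\Delta u_i+u_i\Big(m(x)-\sum_{j=1}^N u_j\Big),\qquad 0<d_1<\dots<d_N,
\end{equation}
with Neumann boundary conditions. They proved that the slowest species excludes its competitor when $N=2$, and conjectured the same outcome for every $N$. The two-species proof uses the theory of monotone systems, which is unavailable for $N\geq3$. Moreover, a faster species can win in a time-periodic environment \cite{HMP}. One must therefore rule out oscillations that the competitors generate themselves.

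For \eqref{dhmp}, Cantrell and Lam \cite{CL} treated rates that cluster near two values, and Lam and Lou \cite{LL} treated large rates. Very recently, Qi and Wang \cite{QW} proved the conjecture for $N=3$ and arbitrary distinct rates, when $m$ is nonconstant, H\"older continuous and of nonnegative mean. Sufficient conditions for general $N$ are given in \cite{LX,QW2,YL}.

Many habitats are not described by the Neumann Laplacian. Fragmented landscapes are modeled by networks of patches \cite{CCL}, long-distance dispersal by integral operators \cite{HMMV}, and river systems by metric trees \cite{JPS}. The same question arises in each case. For two patches it has been answered, for any number of species, in \cite{twopatch}. To our knowledge, the three-species problem has remained open on general networks and for nonlocal dispersal. In these models dispersal obeys no chain rule, and in the nonlocal model the solution map is not compact.

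Our goal is to solve the three-species problem for all of these modes of dispersal at once. To each population history at a single site we attach a triple of test functions, which we call a multiplier. We show that the multiplier is monotone with respect to the weights $d_1,d_2,d_3$, and that it is compatible with the local kinetics whatever the local resource level. Summing over pairs of sites then gives an estimate for any symmetric Markov generator. The case of the Neumann Laplacian is due to \cite{QW}. We do not use that theorem, and we make no claim about how the two proofs compare. Our construction draws on Picone's inequality and on Lyapunov functions of Volterra type. Multipliers that contain a time filter are classical in control theory \cite{ZF}.

The model and the hypotheses are introduced in Section \ref{s:model}, and the exclusion theorem is stated in Section \ref{s:main}. In Section \ref{s:mult}, we construct the multiplier and derive the basic estimate. In Section \ref{s:app}, we apply the theorem to several types of habitat, and in Section \ref{s:disc} we discuss its limits. The appendices contain the pointwise inequalities and the remaining proofs.

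\section{Model}\label{s:model}

\subsection{The habitat and the dispersal operator}

The habitat is a compact metric space $\Omega$ with a Borel probability measure $\mu$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, and $\bar f=\int f\,d\mu$. Dispersal is described by a nonpositive self-adjoint operator $L$ on $L^2(\mu)$. Let $P_t=e^{tL}$, and let $\E(f)=\|(-L)^{1/2}f\|^2$, with $\E(f)=\infty$ outside the form domain. We assume the following.

\begin{enumerate}
\item[{\bf [H1]}] If $0\le f\le1$, then $0\le P_tf\le1$ for all $t>0$.
\item[{\bf [H2]}] There is $\nu>0$ such that $\E(f)\ge\nu\|\Pi f\|^2$ for all $f$. Here either $\Pi f=f$ (an \emph{open} habitat), or $L1=0$ and $\Pi f=f-\bar f$ (a \emph{closed} habitat).
\item[{\bf [H3]}] If $f\geq0$ is bounded and $f\neq0$, then $\log P_tf\in L^1(\mu)$ for all $t>0$.
\end{enumerate}
One more hypothesis is used only to obtain uniform convergence.
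\begin{enumerate}
\item[{\bf [H4]}] Either (a) $P_t:L^2\to L^\infty$ is bounded for every $t>0$; or (b) $Lf=Kf-kf$, where $k\in L^\infty$, $K$ is an integral operator with a bounded nonnegative kernel, and $\operatorname{ess\,inf}Kf>0$ whenever $f$ is bounded and positive a.e.
\end{enumerate}

We recall a standard consequence of {\bf [H1]}; see \cite[Sections 1.3 and 1.4]{FOT}. For $h>0$ there is a symmetric measure $\pi_h\geq0$ on $\Omega\times\Omega$, with marginals at most $\mu$, such that $\E_h(f,\tilde f):=h^{-1}(f,\tilde f-P_h\tilde f)$ satisfies
\begin{equation}\label{jump}
\E_h(f,\tilde f)=\frac1{2h}\iint\big(f(x)-f(y)\big)\big(\tilde f(x)-\tilde f(y)\big)\,d\pi_h+\frac1h\int(1-P_h1)f\tilde f\,d\mu .
\end{equation}
Furthermore, $\E_h(f,f)\uparrow\E(f)$ as $h\downarrow0$.

\subsection{The competition model}

Let $m\in L^\infty(\mu)$. \emph{If the habitat is closed, we assume that $m$ is not constant.} For $0<d_1<d_2<d_3$ we consider
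\begin{equation}\label{model}
\begin{cases}
\partial_tu_i=d_iLu_i+a\,u_i,\qquad a=m-u_1-u_2-u_3,& t>0,\ i=1,2,3,\\
u_i(0)=u_i^0\in L^\infty(\mu),\qquad u_i^0\ge0 .
\end{cases}
\end{equation}
By {\bf [H1]} and the variation of constants formula, there is a unique global mild solution. It satisfies
\[
e^{-4Mt}P_{d_it}u_i^0\le u_i(t)\le M:=\max\{\|m\|_\infty,\|u_1^0\|_\infty,\|u_2^0\|_\infty,\|u_3^0\|_\infty\}.
\]
The semigroup is analytic on $L^2$. Hence, for $t\ge1$, each $u_i$ is a uniformly continuous $C^1$ curve in $L^2$, $Lu_i$ is continuous in $L^2$, and $\E(u_i)$ is bounded.

In the proofs with $u_1^0\neq0$, we rescale $u,m,L,t$ and shift time, so that these properties hold for $t\ge0$ and
\begin{equation}\label{norm}
d_1=1,\qquad |m|\le\tfrac12,\qquad 0\le u_i\le\tfrac12,\qquad \log u_1(0)\in L^1(\mu).
\end{equation}

\section{The principal eigenvalue and competitive exclusion}\label{s:main}

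For $d>0$ and $q\in L^\infty(\mu)$, define the generalized principal eigenvalue
\[
\lambda(d,q)=\sup_{\|\phi\|=1}\Big\{\int q\phi^2\,d\mu-d\,\E(\phi)\Big\},
\]
and let $\lambda^*=\lambda(d_1,m)$. The first result collects familiar facts on the logistic equation, in the generality needed here.

\begin{Proposition}\label{p:theta}
Assume {\bf [H1]}--{\bf [H3]} and $\lambda^*>0$. There is a bounded function $\theta$, positive a.e., such that $d_1L\theta+\theta(m-\theta)=0$. Moreover, $\lambda(d_1,m-\theta)=0$, and $\lambda(d,m-\theta)<0$ for $d>d_1$.
\end{Proposition}

The main theorem shows that the sign of $\lambda^*$ determines the outcome of the competition. Both results are proved in Appendix \ref{a:main}.

\begin{Theorem}\label{t:main}
Assume {\bf [H1]}--{\bf [H3]}, and let $u$ solve \eqref{model} with arbitrary $0<d_1<d_2<d_3$.
\begin{enumerate}
\item[{\rm(i)}] If $\lambda^*\le0$, then $\|u_i(t)\|\to0$ for $i=1,2,3$.
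\item[{\rm(ii)}] If $\lambda^*>0$ and $u_1^0\ne0$, then
\[
\lim_{T\to\infty}\frac1T\int_0^T\big(\|u_1-\theta\|^2+\|u_2\|^2+\|u_3\|^2\big)\,dt=0 .
\]
\item[{\rm(iii)}] If $\lambda^*>0$, $u_1^0\neq0$ and {\bf [H4]} holds, then $(\theta,0,0)$ is stable in $L^\infty$, and $u(t)$ converges to it exponentially in $L^\infty$.
\end{enumerate}
\end{Theorem}

In particular, $\theta$ is unique, and no periodic solution contains more than one species. (If the first species is absent, apply the theorem to the remaining two.)

\section{A monotone multiplier}\label{s:mult}

\subsection{Definition of the multiplier}

Let $d_1=1$, and put
\[
\gamma=\frac1{d_2},\qquad \beta=1+\gamma,\qquad \ep=1-\gamma,\qquad
\delta=\frac1{d_2}-\frac1{d_3},\qquad \Gamma=\beta^\beta .
\]
Thus $0<\delta<\gamma<1$. Define
\[
G(z)=\frac{1-z^{1+\delta}}{1-z}\quad(0\le z<1),\qquad G(z)=1+\delta\quad(z\ge1).
\]
By Lemma \ref{l:G}, $G$ is an increasing bijection from $[0,1]$ onto $[1,1+\delta]$. Denote its inverse by $p$.

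For $V_1,V_2>0$, write $Y=V_1+V_2$ and $r=V_2/Y$. With $\ell(z)=\int_z^\infty(1-s)_+^\beta\,ds/s$, let
\[
W(V_1,V_2)=
\begin{cases}
\ell(1-r)+r^\beta/\beta+\beta(Y-1-\log Y),&Y\le1,\\
\ell(V_1)+V_2^\beta/\beta,&Y\ge1 .
\end{cases}
\]
For $v\in(0,\infty)^3$ and $g\in[1,1+\delta]$, define
\begin{equation}\label{e}
e(v,g)=W(gv_1,gv_2)+\frac{\Gamma-g^\beta}{\beta}\big(v_2^{\beta/2}-1\big)_+^2+\frac{\beta v_3^{1+\delta}}{1+\delta}+\beta\int_1^g\frac{p(s)^{1+\delta}}{s}\,ds .
\end{equation}
From now on $V_i=gv_i$, so that $Y=g(v_1+v_2)$ and $r=v_2/(v_1+v_2)$. Let $\rho_i=v_i\,\partial e/\partial v_i$ and $\sigma=\rho_1+\rho_2+\rho_3$. Then $\rho_3=\beta v_3^{1+\delta}$, and
\begin{align}
\rho_1&=-r^\beta-\beta(1-r)(1-Y),&\rho_2&=r^\beta-\beta r(1-Y)&&\text{if }Y\le1,\label{rhoI}\\
\rho_1&=-(1-V_1)_+^\beta,&\rho_2&=V_2^\beta+(\Gamma-g^\beta)\big(v_2^\beta-v_2^{\beta/2}\big)_+&&\text{if }Y\ge1.\label{rhoII}
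\end{align}
These formulas agree at $Y=1$. Hence $e$ is $C^1$, and each $\rho_i$ is locally Lipschitz. Also $\rho_1+\rho_2\ge-\beta$. Since $\ell(z)\le\log^+(1/z)$,
\begin{equation}\label{ebound}
0\le e(v,g)\le C\big(1+v_2^\beta+v_3^\beta+\log^+(1/v_1)\big).
\end{equation}

Fix $T>0$, and write $\av{f}=T^{-1}\int_0^Tf\,dt$. A \emph{history} is a continuous path $u:[0,T]\to(0,1]^3$. We extend functions on $[0,T)$ periodically, and for $c>0$ we set
\[
\M_cf(t)=\int_0^\infty ce^{-cs}f(t-s)\,ds .
\]
Given a history $u$ and a number $c>0$, let
\begin{equation}\label{filter}
v=u/c,\qquad g=\M_c[G(v_3)].
\end{equation}
Then $1\leq g\leq 1+\delta$ and $\partial_tg=c\,(G(v_3)-g)$.

\begin{Lemma}\label{l:c}
For each history there is a unique $c=c[u]>0$ such that $\av{\sigma(v,g)}=0$. It is locally Lipschitz in $u$ for the supremum norm, and $\av{u_3}\le c\le5$.
\end{Lemma}

With this choice of $c$, we define the \emph{multiplier} $\psi$ and an auxiliary map $\Phi$ by
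\[
\psi_i[u]=\frac{c^\beta\rho_i(v,g)}{u_i},\qquad \Phi[u]=\big(u_2,\ \av{u_3^2}^{1/2}u_3\big).
\]
The following proposition is the key to the paper. It is proved, together with Lemma \ref{l:c}, in Appendix \ref{a:mult}.

\begin{Proposition}\label{p:mult}
There are constants $\kappa,C>0$, depending only on $d_2,d_3$, with the following properties.
\begin{enumerate}
\item[{\rm(i)}] For any two histories $u,\tilde u$,
\[
\sum_id_i\av{(\psi_i[u]-\psi_i[\tilde u])(u_i-\tilde u_i)}\ge\kappa\av{|\Phi[u]-\Phi[\tilde u]|^2}.
\]
\item[{\rm(ii)}] For every absolutely continuous history $u$ and every $m_0\in\mathbb R$,
\[
\sum_i\av{\psi_i[u]\big(\partial_tu_i-(m_0-u_1-u_2-u_3)u_i\big)}\ge-\frac CT\big(1+|\log u_1(0)|\big).
\]
\item[{\rm(iii)}] $|\psi_i[u]|\le C/u_1$. For the constant history $\alpha\mathbf 1=(\alpha,\alpha,\alpha)$, we have $\psi[\alpha\mathbf1]=\alpha^\gamma\psi[\mathbf1]$.
\end{enumerate}
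\end{Proposition}

\subsection{The estimate for the faster species}

\begin{Theorem}\label{t:est}
Assume {\bf [H1]}--{\bf [H3]}, and let $u$ solve \eqref{model} with the normalization \eqref{norm}. Put $w_T(x)=\av{u_3(x,\cdot)^2}^{1/2}$. Then, for every $T>0$,
\begin{equation}\label{est}
\int_0^T\Big(\E(u_2)+\nu\|\Pi(w_Tu_3)\|^2\Big)dt\le C\int\big(1+|\log u_1(0)|\big)\,d\mu ,
\end{equation}
where $C$ depends only on $d_2,d_3$.
\end{Theorem}

\begin{proof}
Let $0<\alpha\le1/2$. For a.e.\ $x$, the path $u^\alpha(x,\cdot)=u(x,\cdot)+\alpha\mathbf1$ is an absolutely continuous history. Define bounded measurable functions of $(x,t)$ by
\[
f_i=\psi_i[u^\alpha]-\psi_i[\alpha\mathbf1],\qquad (u_2,F)=\Phi[u^\alpha]-\Phi[\alpha\mathbf1].
\]
In the first integral of \eqref{jump}, apply Proposition \ref{p:mult}(i) to $u^\alpha(x,\cdot)$ and $u^\alpha(y,\cdot)$. In the second, apply it to $u^\alpha(x,\cdot)$ and $\alpha\mathbf1$. This gives
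\[
\sum_id_i\av{\E_h(f_i,u_i)}\ge\kappa\av{\E_h(u_2,u_2)+\E_h(F,F)}.
\]
Letting $h\downarrow0$ and using {\bf [H2]}, we get
\begin{equation}\label{low}
\sum_i\av{(f_i,-d_iLu_i)}\ge\kappa\av{\E(u_2)+\nu\|\Pi F\|^2}.
\end{equation}
On the other hand, $-d_iLu_i=-(\partial_tu_i^\alpha-au_i^\alpha)-\alpha a$, where $a=m+3\alpha-\sum_ju_j^\alpha$. By parts (ii) and (iii) of the proposition, the left side of \eqref{low} is at most
\[
\frac CT\int\big(1+|\log u_1(0)|\big)d\mu+C\av{\int\frac{\alpha}{u_1+\alpha}\,d\mu}+C\alpha^\gamma\sum_i\av{\|Lu_i\|}.
\]
Now let $\alpha\to0$. The last two terms vanish, since $u_1>0$ a.e., and $F\to w_Tu_3$ uniformly.
\end{proof}

\section{Exclusion in different types of habitat}\label{s:app}

Each of the following operators satisfies {\bf [H1]}--{\bf [H4]}, after $\mu$ is normalized. Thus in each case the slowest species, if it is present and viable, excludes the other two exponentially and uniformly in space.

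\subsection{Patch networks}

Let $\Omega$ be the vertex set of a finite connected graph. Take patch sizes $\mu_x>0$, loss rates $b_x\ge0$, and symmetric conductances $c_{xy}$ that are positive on the edges and zero otherwise. Let
\[
Lf(x)=\frac1{\mu_x}\sum_yc_{xy}\big(f(y)-f(x)\big)-b_xf(x).
\]
The matrix $P_t$ is substochastic and has positive entries, so the hypotheses hold. The habitat is closed exactly when $b\equiv0$.

\subsection{Nonlocal dispersal}

Let $\Omega$ be the closure of a bounded smooth domain. Let $J\ge0$ be continuous and symmetric on $\Omega\times\Omega$, with $J(x,x)>0$. Take
\[
Lf=Kf-kf,\qquad Kf(x)=\int_\Omega J(x,y)f(y)\,dy,
\]
where $k\ge K1$ is continuous. This includes the no-flux model $k=K1$ and the model with a hostile exterior.

Hypotheses {\bf [H1]} and {\bf [H4]}(b) are immediate. Since $K$ is compact and $\min k>0$, zero is not in the essential spectrum of $L$. The kernel of $L$ consists of the constants if $k=K1$, and is trivial otherwise. This gives {\bf [H2]}. Finally, $P_tf\ge e^{-t\max k}t^nK^nf/n!$, and $K^nf$ is continuous and positive for large $n$. This gives {\bf [H3]}.

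\subsection{Local and fractional diffusion}

On a bounded smooth domain, let $L=\omega^{-1}\operatorname{div}(\omega A\nabla\,\cdot\,)$. Here $\omega>0$ and the symmetric positive definite matrix $A$ are smooth up to the boundary. Impose Neumann conditions, Dirichlet conditions, or Robin conditions with a smooth nonnegative loss rate. Hypotheses {\bf [H1]}, {\bf [H2]} and {\bf [H4]}(a) are classical. Hopf's lemma bounds $P_tf$ below by a positive multiple of the distance to the boundary, which gives {\bf [H3]}.

The same holds for $L=-(-\Delta)^s$, $0<s<1$, with zero exterior data. In this case the heat kernel at a fixed time is bounded, and is at least a positive multiple of $\operatorname{dist}(x,\partial\Omega)^s\operatorname{dist}(y,\partial\Omega)^s$; see \cite{CKS}.

\subsection{River trees}

On the edges of a finite metric tree, let $L=D_j\partial_x^2-q_j\partial_x$. Impose continuity and Kirchhoff conditions at the junctions. At the ends, impose zero-flux or hostile conditions upstream, and free-flow or hostile conditions downstream. The factor $d_i$ now multiplies both diffusion and drift, as when the species differ in the time they spend in the water column.

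Jin, Peng and Shi \cite[Appendix A.2]{JPS} show that $L$ is self-adjoint for a weight which on each edge is a constant multiple of $e^{-q_jx/D_j}$. Its form is a weighted Dirichlet integral plus nonnegative boundary terms, so {\bf [H1]} holds. The compact embedding of $H^1$ into the continuous functions gives {\bf [H2]} and {\bf [H4]}(a). By \cite[Appendix A.1]{JPS}, $P_tf$ is positive away from the hostile ends and has nonzero slope at them, which gives {\bf [H3]}.

\section{Discussion}\label{s:disc}

We have shown that selection of the slowest of three species does not depend on the local nature of diffusion, or on the geometry or dimension of the habitat. The constant in \eqref{est} depends on the ratios of the dispersal rates alone. For this reason the argument needs no compactness of orbits.

Three restrictions remain. First, the operator must be symmetric, and the same for all species up to a factor. Second, the coefficient of the competition term must be constant in space, because it fixes the rate of the filter \eqref{filter}. Third, the filter follows a single fast species. The conjecture of \cite{DHMP} for $N\ge4$ is not decided by our results.

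\begin{appendices}

\section{Pointwise inequalities}\label{a:point}

\subsection{The function $G$}

\begin{Lemma}\label{l:G}
The function $G$ is concave, is strictly increasing on $[0,1]$, and satisfies $G(0)=1$ and $0\le G'\le1$. With $H=G-1$ and $c_1=(1+\delta)(6-\delta)/10\in[\frac35,1]$,
\[
zG'(z)\le H(z)\le\delta z^{(1+\delta)/2},\qquad zG'(z)\le c_1\delta z^{(1+\delta)/2}.
\]
\end{Lemma}

\begin{proof}
For $z\le1$ we have $G(z)=(1+\delta)\int_0^1(1-s+sz)^\delta ds$ and $G'(0)=1$. This gives the first assertions, and $zG'\le H$ follows from concavity. The other bounds are clear for $z>1$. For $z=e^{-2t}<1$,
\[
H(z)=z^{(1+\delta)/2}\,\frac{\sinh\delta t}{\sinh t}\le\delta z^{(1+\delta)/2}.
\]
Jensen's inequality for the measure $2s\,ds$ gives $z^{(1-\delta)/2}G'(z)\le\frac12\delta(1+\delta)I^{1-\delta}$, where
\[
I=\int_0^1\frac{2s\sqrt z}{1-s+sz}\,ds=\frac{2\sqrt z\,(z-1-\log z)}{(1-z)^2}.
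\]
The function $\frac3{5t}(1-t^2)^2+2\log t+1-t^2$ vanishes at $t=1$. Its derivative is $-(1-t^2)(9t^2-10t+3)/(5t^2)$, which is negative on $(0,1)$. Taking $t=\sqrt z$, we obtain $I\le6/5$. Hence $I^{1-\delta}\le(6-\delta)/5$.
\end{proof}

\subsection{The reaction terms}

\begin{Lemma}\label{l:react}
Let $s=v_1+v_2+v_3-1$. Then $\sigma s\ge(G(v_3)-g)\,\partial_ge$ for all $v\in(0,\infty)^3$ and $g\in[1,1+\delta]$.
\end{Lemma}

\begin{proof}
Write $p=p(g)$ and $\omega=G(v_3)-g$. Note that $p^{1+\delta}=1-g(1-p)$. We first claim that, for all $y\ge0$,
\begin{equation}\label{core}
(v_3^{1+\delta}+gy-1)(y+v_3-1)\ge(y-1+p)\,\omega .
\end{equation}
For $v_3\ge1$, both factors on the left are nonnegative and increase with $v_3$, while $\omega$ is constant. So we may assume $v_3\le1$.

Put $\vartheta=y-1+p$ and $D=v_3-p$. If $D=0$, the claim reads $g\vartheta^2\ge0$. Otherwise let $A=(v_3^{1+\delta}-p^{1+\delta})/D\geq0$ and $B=\omega/D\in[0,1]$. The definition of $G$ gives $A=g-B(1-v_3)$. The difference of the two sides of \eqref{core} is
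\[
g\vartheta^2+(g+A-B)\vartheta D+AD^2 .
\]
This is nonnegative because $0\le g+A-B\le2A\le2\sqrt{gA}$, and the claim follows.

Now let $y=v_1+v_2$. If $Y\le1$, then $\sigma=\beta(v_3^{1+\delta}+gy-1)$ and $\partial_ge=\beta(y-1+p)$, so the lemma is \eqref{core}. If $Y\ge1$, put $\phi=V_2^\beta-(1-V_1)_+^\beta\ge0$. Then
\[
\sigma=\beta v_3^{1+\delta}+\phi+\chi,\qquad g\,\partial_ge=\beta p^{1+\delta}+\tilde\phi,
\]
where $\chi=(\Gamma-g^\beta)(v_2^\beta-v_2^{\beta/2})_+$ and $\tilde\phi=\phi-g^\beta(v_2^{\beta/2}-1)_+^2$. We have $s\ge1/g+v_3-1$. Therefore \eqref{core}, applied with $y=1/g$, gives $v_3^{1+\delta}s\ge p^{1+\delta}\omega/g$. Also $s\ge\omega/g$, since $G(v_3)\le1+v_3$.

It remains to see that $(\phi+\chi)s\ge\tilde\phi\,\omega/g$. If $v_2\le1$, this holds because $\chi=0$ and $\tilde\phi=\phi$. If $v_2>1$, it holds because $s>0$, $\chi\geq0$ and $\phi\ge\tilde\phi\ge g^\beta(2v_2^{\beta/2}-1)-1\ge0$.
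\end{proof}

\subsection{The dispersal terms}

Let $v$ and $g$ be Lipschitz functions of a parameter $\tau$, and denote $\partial_\tau$ by a dot. Given a real function $\eta$ of $\tau$, define $\xi_i$ by $\dot v_i=v_i(\xi_i-\eta)$, and set
\begin{equation}\label{Q}
Q_i=(d_i\xi_i-\eta)\dot\rho_i+\rho_i\Big(\beta d_i\xi_i\eta-d_i\xi_i^2-\frac\beta2\eta^2\Big).
\end{equation}
Two Lipschitz functions have the same derivative a.e.\ on the set where they agree. Thus we may differentiate \eqref{rhoI} and \eqref{rhoII} piece by piece.

\begin{Lemma}\label{l:disp}
There is $\kappa_1>0$, depending only on $\gamma$, such that, for a.e.\ $\tau$,
\[
Q_1+Q_2\ge\kappa_1v_2^\beta\xi_2^2-\frac{2\beta}{3\gamma^2}\,\dot g^2 .
\]
\end{Lemma}

\begin{proof}
\emph{Step 1. A decomposition for $Y\le1$.} Put
\[
P=r^\beta,\qquad \Lambda=\frac{1-r^\gamma}\gamma,\qquad n=\frac{\beta r-P}{\gamma}=r(1+\Lambda).
\]
As a function of $r$, $n$ has derivative $\beta\Lambda\ge\beta(1-r)$, and $n(1)=1$. Hence
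\begin{equation}\label{n}
r\le n\le1,\qquad 1-n\ge\tfrac\beta2(1-r)^2 .
\end{equation}
The binomial series for $P/r^2=(1-\gamma\Lambda)^{-\ep/\gamma}$ has positive terms, so
\begin{equation}\label{series}
P\ge r^2\Big(1+\ep\Lambda+\frac{\ep\Lambda^2}2+\frac{\ep\beta\Lambda^3}6\Big),
\qquad\text{and in particular}\qquad 2P\ge\ep n^2+\beta r^2 .
\end{equation}
By \eqref{rhoI},
\[
(\rho_1,\rho_2)=(1-Y)\,(\gamma n-\beta,\,-\gamma n)+Y\,(-P,\,P).
\]
Let $b=(1-r)\xi_1+r\xi_2-\eta$ and $J=\gamma b+\ep r\xi_2$. Then
\[
\frac{\dot r}r=(1-r)(\xi_2-\xi_1)=\xi_2-b-\eta,\qquad \frac{\dot Y}Y=b+\frac{\dot g}g,\qquad
(1-r)\xi_1+d_2r\xi_2-\eta=\frac J\gamma .
\]
Substitution into \eqref{Q} gives
\begin{equation}\label{split}
Q_1+Q_2=(1-Y)Q^0+Y\Big(Q^1+\frac{\beta}{\gamma}J\frac{\dot g}{g}\Big),
\end{equation}
where
\begin{align*}
Q^0&=n\xi_2^2+(\beta-\gamma n)\xi_1^2-\beta\eta\big(n\xi_2+(\beta-\gamma n)\xi_1\big)+\tfrac12\beta^2\eta^2\\
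&\qquad-\beta(n-r)(1-r)(\xi_2-\gamma\xi_1)(\xi_2-\xi_1),\\
Q^1&=P\big[\xi_2^2+\xi_1^2-\beta\xi_1(\xi_2-b)-\beta d_2\xi_2b\big]+\beta d_2Jb .
\end{align*}

\emph{Step 2. We show that $Q^0\ge0$.} Let $Z=\xi_2-\xi_1$. Minimizing over $\eta$ gives
\[
Q^0\ge\Big(N+\frac{n^2}2\Big)Z^2+\ep NZ\xi_1+\frac\ep2(\beta+\ep n)(1-n)\xi_1^2,
\]
where
\[
N=n(1-n)-\beta(n-r)(1-r)=P-r^2(1+\ep\Lambda+\Lambda^2).
\]
Since $\beta+\ep n\ge\ep$, this form is nonnegative provided that
\begin{equation}\label{N}
|N|\le1-n\qquad\text{and}\qquad |N|\le2N+n^2 .
\end{equation}
Both inequalities are clear if $N\ge0$. If $N<0$, then \eqref{series} gives
\[
|N|\le\frac\beta2(n-r)^2\Big(1-\frac{\ep\Lambda}3\Big).
\]
With \eqref{n}, this yields $|N|\le1-n$. Since $\gamma\Lambda\le1$, we have $\beta\Lambda\le1+\Lambda$ and $\ep\Lambda\ge\Lambda-1$. Therefore
\[
\frac{|N|}{n^2}\le\frac{\Lambda(4-\Lambda)}{6(1+\Lambda)}\le\frac13,
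\]
which is the second inequality in \eqref{N}.

\emph{Step 3. We bound $Q^1$ from below.} Now let $Z=\xi_2-b$. Using $\xi_1^2-\beta\xi_1Z\ge-\beta^2Z^2/4$, we find
\[
Q^1\ge F:=\ep\Big(1-\frac\ep4\Big)PZ^2+\ep nZb+Bb^2,\qquad B=\beta(1-r)+n\ge1 .
\]
Write $F=B\tilde b^2+\ep DZ^2$, with $\tilde b=b+\ep nZ/(2B)$ and $D=(1-\ep/4)P-\ep n^2/(4B)$. By \eqref{series},
\begin{equation}\label{D}
D\ge\frac P4,\qquad D\ge\frac\beta8\big(\ep n^2+(4-\ep)r^2\big)\ge\frac{\beta r^2}2 .
\end{equation}
As $\xi_2=\tilde b+(1-\ep n/(2B))Z$, the first bound gives $F\ge\ep P\xi_2^2/8$.

Next put $A=\gamma+\ep r$ and $z=A/B\in(0,1]$. Then $J=A\tilde b+\ep(r-zn/2)Z$. By the Cauchy--Schwarz inequality,
\[
J^2\le\Theta F,\qquad \Theta=\frac{A^2}B+\frac{\ep(r-zn/2)^2}{D}.
\]
We claim that $\Theta\le9/(4\beta)$. If $zn\le2r$, then $0\le r-zn/2\le r(1-z/2)$, and \eqref{D} gives
\[
\Theta\le z+\frac{2\ep}{\beta}\Big(1-\frac z2\Big)^2.
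\]
This expression is convex in $z$ and is at most $2/\beta$ at $z=0$ and $z=1$. If $zn>2r$, then $n>2r$, so $r<1/2$ and $B\ge\beta$. From $\gamma n\le2r$ and $r\le n$ we get $(n-2r)^2\le\ep n^2+(4-\ep)r^2$. Also $A^2\le\gamma+\ep r^2$. Hence \eqref{D} gives $\Theta\le(\gamma+\ep/4+2\ep)/\beta\le9/(4\beta)$, and the claim is proved.

Splitting $F$ into $\frac{27}{32}F+\frac5{32}F$, we conclude that
\[
Q^1+\frac\beta\gamma J\frac{\dot g}g\ge\frac{5\ep}{256}P\xi_2^2+\frac{3\beta}8J^2+\frac\beta\gamma J\frac{\dot g}g
\ge\frac{5\ep}{256}P\xi_2^2-\frac{2\beta}{3\gamma^2}\dot g^2 .
\]
Since $YP\ge v_2^\beta$, \eqref{split} proves the lemma for $Y\le1$.

\emph{Step 4. The case $Y\ge1$.} Let $q=(1-V_1)_+$. Then
\begin{equation}\label{Q1}
Q_1=\beta q^\gamma(1-q)(\xi_1-\eta)\Big(\xi_1-\eta+\frac{\dot g}g\Big)+q^\beta\Big(\xi_1^2-\beta\xi_1\eta+\frac\beta2\eta^2\Big)\ge-\frac{\dot g^2}4,
\end{equation}
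because $\beta<2$ and $\beta q^\gamma(1-q)\le\beta\int_q^1s^\gamma ds\le1$.

For the second species put $U=\xi_2-\gamma\eta$ and $Z=\xi_2-\eta$. From \eqref{rhoII},
\[
Q_2=\rho_2R+\gamma^{-1}(\partial_g\rho_2)\,U\dot g,\qquad
R=\xi_2^2-\beta\xi_2\eta+\frac\beta2\eta^2+\omega UZ=\frac{Z^2-2(\gamma-\ep\omega)UZ+U^2}{2\ep}.
\]
Here $\omega=0$ if $v_2\le1$, and $\omega=\beta(\Gamma-g^\beta)v_2^{\beta/2}/(2\gamma\rho_2)$ if $v_2>1$. In both cases $\rho_2\ge g^\beta v_2^\beta$ and $(\partial_g\rho_2)^2\le\beta^2\rho_2$.

Since $\Gamma\le\beta(1+\gamma^2)$, we have $0\le\omega\le\frac\beta2(1+\gamma+\gamma^2)$. Hence $\ep\omega-2\gamma\le(1-3\gamma)/2$, and
\[
\frac{1-(\gamma-\ep\omega)^2}\ep=\beta-\omega(\ep\omega-2\gamma)\ge\beta k_0,\qquad
k_0=\begin{cases}1,&\gamma\ge1/3,\\ (3+2\gamma)/4,&\gamma<1/3 .\end{cases}
\]
Thus $R$ is positive definite, uniformly in $\omega$, and $R\ge\beta k_0U^2/2$. For $0<\kappa'<1$ it follows, with \eqref{Q1}, that
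\[
Q_1+Q_2\ge\kappa'\rho_2R-\frac\beta{\gamma^2}\Big[\frac1{2k_0(1-\kappa')}+\frac{\gamma^2}{4\beta}\Big]\dot g^2 .
\]
At $\kappa'=0$, the bracket is at most $5/8$ if $\gamma\ge1/3$, and at most $2/(3+2\gamma)+\gamma^2/4<2/3$ if $\gamma<1/3$. So it is less than $2/3$ for some $\kappa'>0$ depending only on $\gamma$. This completes the proof.
\end{proof}

\section{Proofs of Lemma \ref{l:c} and Proposition \ref{p:mult}}\label{a:mult}

\begin{proof}[Proof of Lemma \ref{l:c}]
The function $\av{\sigma}$ is locally Lipschitz in $(u,c)$. The quotient
\[
g/c=\int_0^\infty e^{-cs}G\big(u_3(t-s)/c\big)\,ds
\]
decreases in $c$, and therefore so do $V_1$, $V_2$ and $v_2$. As a function of these three variables, $\rho_1+\rho_2$ has nonnegative partial derivatives. This is clear for $v_2\le1$. For $v_2>1$ it follows from
\[
\rho_2=\Gamma\big(v_2^\beta-v_2^{\beta/2}\big)+V_2^\beta v_2^{-\beta/2}
\]
and $V_2^\beta\le\Gamma v_2^\beta$. Consequently $c\,\partial_c\av{\sigma}\le-(1+\delta)\av{\rho_3}<0$ a.e.

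For small $c$ we have $\av{\sigma}\ge\beta\langle v_3^{1+\delta}\rangle-\beta>0$. For $c>5$ we have $Y<4/5$ and $v_3<1/5$, so $\sigma<0$. Hence there is a unique zero, it is at most $5$, and it is locally Lipschitz in $u$. At the zero, $\langle v_3^{1+\delta}\rangle\le1$, and so $c\ge\av{u_3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mult}]
We first prove (i). Join $\tilde u$ to $u$ by the straight segment of histories, parametrized by $\tau\in[0,1]$. Along it, $c$, $v$, $g$ and $\psi$ are Lipschitz in $\tau$, uniformly in $t$. Put $\eta=\dot c/c$, which does not depend on $t$. Then $\xi_i=\dot u_i/u_i$, and by \eqref{Q},
\[
\sum_id_i\dot u_i\dot\psi_i=c^\beta\Big(Q_1+Q_2+Q_3+\eta\dot\sigma+\frac\beta2\eta^2\sigma\Big).
\]
Since $\av{\sigma}=0$ for every $\tau$, the last two terms have mean zero. Thus the left side of (i) equals
\begin{equation}\label{seg}
\int_0^1c^\beta\av{Q_1+Q_2+Q_3}\,d\tau .
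\end{equation}

Define $a_1=\langle v_3^{1+\delta}\xi_3^2\rangle^{1/2}$, $a_2=|\eta|\,\langle v_3^{1+\delta}\rangle^{1/2}$ and $z=\delta/\gamma\in(0,1)$. Using $d_3(\gamma-\delta)=1$, we compute
\[
Q_3=\beta v_3^{1+\delta}\Big[\frac z{1-z}\xi_3^2-\delta\xi_3\eta+\Big(\delta+\frac\ep2\Big)\eta^2\Big].
\]
Hence $\av{Q_3}\ge\beta(\ep R_0+\gamma R_1)$, where
\[
R_0=\frac{z\,a_1^2}{1-z}+\frac{a_2^2}2,\qquad R_1=z\Big(\frac{a_1^2}{1-z}-a_1a_2+a_2^2\Big).
\]
Minimizing each form at a fixed value of $a_1+a_2$ gives
\[
R_0\ge\frac z{1+z}(a_1+a_2)^2\ge\frac{z^2}2(a_1+a_2)^2,\qquad
R_1\ge\frac{z(3+z)}{4(3-2z)}(a_1+a_2)^2\ge\frac{4z^2}5(a_1+a_2)^2 .
\]
The last step uses $32z^2-43z+15>0$. Therefore
\begin{equation}\label{Q3}
\av{Q_3}\ge\frac{\beta z^2}2\Big(1+\frac{3\gamma}5\Big)(a_1+a_2)^2 .
\end{equation}

Next we estimate $\dot g$. We have $g=1+\M_c[H(v_3)]$ and $c\,\partial_c\M_c=\M_c-\M_c^2$. With $H$ and $G'$ evaluated at $v_3$, this gives
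\[
\dot g=\M_c[v_3G'\xi_3]+\eta\Big(\frac23\M_c-\M_c^2\Big)H+\eta\,\M_c\Big[\frac H3-v_3G'\Big].
\]
On Fourier series, $\M_c$ acts by multipliers $\zeta$ with $|\zeta|^2=\operatorname{Re}\zeta=:s\in[0,1]$. So $\M_c$ is a contraction on $L^2(0,T)$. Moreover,
\[
\big|\tfrac23\zeta-\zeta^2\big|^2=\tfrac19s(4-3s)\le\tfrac4{27}<\big(\tfrac25\big)^2 .
\]
By Lemma \ref{l:G}, $|H/3-v_3G'|\le\max\{H/3,\frac23v_3G'\}\le\frac23c_1\delta v_3^{(1+\delta)/2}$. Put $c_2=\frac25+\frac23c_1$, so that $c_2\geq c_1$. We obtain
\begin{equation}\label{gdot}
\av{\dot g^2}^{1/2}\le\delta c_2(a_1+a_2),\qquad c_2=\frac{12+5\delta-\delta^2}{15}\le\frac{49+16\delta}{60}.
\end{equation}
The inequality $(49+16\delta)^2/3600<\frac34(1+\frac35\delta)$ holds at $\delta=0$ and $\delta=1$, and hence on $[0,1]$ by convexity. Since $\delta<\gamma$, it follows that $\frac23c_2^2<\frac12(1+\frac35\gamma)$.

Combining Lemma \ref{l:disp}, \eqref{Q3} and \eqref{gdot}, we find $\kappa_2>0$ such that
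\[
c^\beta\av{Q_1+Q_2+Q_3}\ge\kappa_2\av{u_2^{\gamma-1}\dot u_2^2+c^{\gamma-\delta}u_3^{\delta-1}\dot u_3^2}
\ge\kappa_2\Big(\av{\dot u_2^2}+\av{u_3^2}\av{\dot u_3^2}\Big)\ge\frac{\kappa_2}4\av{|\dot\Phi|^2}.
\]
Here we used $u_i\le1$ and $c\ge\av{u_3}\geq\av{u_3^2}$. Inserting this into \eqref{seg} and applying the Cauchy--Schwarz inequality in $\tau$ proves (i).

We next prove (ii). With $s$ as in Lemma \ref{l:react}, we have $m_0-\sum_ju_j=(m_0-c)-cs$. Since $\av{\sigma}=0$, the left side of (ii) equals
\[
\frac{c^\beta}T\big[e(v,g)\big]_{t=0}^{t=T}+c^{\beta+1}\av{\sigma s-(G(v_3)-g)\,\partial_ge}.
\]
The second term is nonnegative by Lemma \ref{l:react}. The first has the required lower bound by \eqref{ebound} and $c\le5$.

Finally, $|\rho_1|\le3$ everywhere, $|\rho_2|\le3r$ if $Y\le1$, and $0\le\rho_2\le4v_2^\beta$ if $Y\ge1$. Also $\psi_3=\beta c^{\gamma-\delta}u_3^\delta$. This gives the bound in (iii). The operator $\M_c$ fixes constants, so $c[\alpha\mathbf1]=\alpha c[\mathbf1]$, and the scaling identity follows.
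\end{proof}

\section{Proofs of Proposition \ref{p:theta} and Theorem \ref{t:main}}\label{a:main}

If $\lambda^*\le0$, then $\lambda(d_i,m)\le0$ for all $i$. Hence $\frac d{dt}\|u_i\|^2\le-2\int u_i^3d\mu\le-2\|u_i\|^3$, which proves Theorem \ref{t:main}(i). From now on $\lambda^*>0$, and we use the normalization \eqref{norm}.

We need Picone's inequality. If $f\ge0$ lies in the domain of $L$, $\phi$ is bounded and $\alpha>0$, then
\begin{equation}\label{picone}
\big(-Lf,\ \phi^2/(f+\alpha)\big)\le\E(\phi).
\end{equation}
This follows from \eqref{jump} and the elementary bound $(A-B)(s^2/A-t^2/B)\le(s-t)^2$ for $A,B>0$.

\subsection{The single-species steady state}

By comparison, the solution of $\partial_tU=LU+U(m-U)$ with $U(0)=1/2$ decreases to a steady state $\theta\ge0$. Suppose $\theta=0$. Then every solution with initial values in $[0,1/2]$ tends to zero in $L^2$. The energy
\[
\tfrac12\E(U)-\tfrac12\int mU^2d\mu+\tfrac13\int U^3d\mu
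\]
is nonincreasing along solutions and is at least $-\|U\|^2/4$. Since $\lambda^*>0$, it is negative at a small multiple of some bounded nonnegative function. This is a contradiction. Hence $\theta\ne0$, and $\theta\ge e^{-t}P_t\theta>0$ a.e.

Taking $f=\theta$ in \eqref{picone} and letting $\alpha\to0$ gives $\lambda(1,m-\theta)\le0$. Equality is attained at $\theta$.

Suppose that $\lambda(d,m-\theta)\ge0$ for some $d>1$. A maximizing sequence then satisfies $\|\phi_n\|=1$ and $\E(\phi_n)\to0$. By {\bf [H2]}, the habitat is closed, and a subsequence tends to $\pm1$. Thus $\int(m-\theta)d\mu\geq0$, so the constant $1$ attains the supremum $\lambda(1,m-\theta)=0$. Its Euler--Lagrange equation gives $m=\theta$, and hence $L\theta=0$. Then $m$ is constant by {\bf [H2]}, contrary to our assumption. This proves Proposition \ref{p:theta}.

\subsection{Convergence in the mean}

\emph{Step 1. We have $\av{\|\Pi u_j\|^2}\to0$ as $T\to\infty$, for $j=2,3$.} For $j=2$, this follows from \eqref{est} and {\bf [H2]}. For $j=3$, we use the inequality $\big|\,|f|f-|\tilde f|\tilde f\,\big|\ge\frac12|f-\tilde f|^2$, valid in any Hilbert space, with the norm $|f|=\av{f^2}^{1/2}$. In an open habitat, take $f=u_3(x,\cdot)$ and $\tilde f=0$. In a closed habitat, take $\tilde f=u_3(y,\cdot)$, and recall that $\|\Pi\phi\|^2=\frac12\iint(\phi(x)-\phi(y))^2d\mu\,d\mu$. In both cases, \eqref{est} and Jensen's inequality give the claim.

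\emph{Step 2. We have $\av{\|u_j\|^2}\to0$ for $j=2,3$.} Only a closed habitat needs consideration. Suppose the claim fails for some $j$. Then $\bar u_j\ge\alpha_0>0$ on a set of times of positive upper density. By Step 1 and uniform continuity, we can choose $t_n\to\infty$ in this set such that $\Pi u_2(t_n+\cdot)$ and $\Pi u_3(t_n+\cdot)$ tend to zero in $L^2$, locally uniformly on $[0,\infty)$. In the rest of this step, functions are evaluated at $t_n+t$, and limits are locally uniform in $t$. Since $|a|\le2$, we have $\bar u_j\ge\alpha_0e^{-2t}$.

Let $E_R$ be the spectral projection of $-L$ onto $[\nu,R]$. Apply $E_R$ to the equation for $u_j$ and integrate. Since $LE_R$ is bounded, $\int_s^t\bar u_jE_Ra\to0$ for all $0\leq s<t$. The integrands are equicontinuous, so $E_Ra\to0$. Moreover,
\[
\|(\Pi-E_R)a\|\le\|(\Pi-E_R)m\|+R^{-1/2}\sum_i\E(u_i)^{1/2},
\]
which is uniformly small for large $R$. Thus $\Pi a\to0$, and hence $\Pi u_1\to\Pi m$.

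As $m$ is not constant, $\phi=E_Rm\ne0$ for some $R$. We have
\[
(\phi,u_1)\to\|\phi\|^2,\qquad (L\phi,u_1)\to-\E(\phi),\qquad (\phi,au_1)-\bar a\|\phi\|^2\to0 .
\]
Testing the equation for $u_1$ with $\phi$ gives $\int_0^t\bar a\to t\,\E(\phi)/\|\phi\|^2\ge\nu t$. But $\partial_t\log\bar u_j=\bar a+o(1)$. So $\liminf_n\bar u_j(t_n+t)\ge\alpha_0e^{\nu t}$ for every $t$, which contradicts $u_j\le1/2$.

\emph{Step 3. Convergence of $u_1$.} For $0<\alpha\le1/2$, consider the nonnegative functional $\int(\theta u_1-\theta^2\log(u_1+\alpha))\,d\mu$. Differentiate it, apply \eqref{picone} with $f=u_1$ and $\phi=\theta$, and use the equation for $\theta$. Integrating in time and letting $\alpha\to0$, we obtain
\[
\int_0^T\!\!\int\theta(u_1-\theta)(u_1-\theta+u_2+u_3)\,d\mu\,dt\le\int\big(\theta u_1(0)-\theta^2\log u_1(0)\big)d\mu<\infty .
\]
By Step 2, $\av{\int\theta(u_1-\theta)^2d\mu}\to0$. Since $\theta>0$ a.e.\ and $u_1-\theta$ is bounded, Theorem \ref{t:main}(ii) follows.

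\subsection{Uniform convergence}

Assume {\bf [H4]}. In case (b), {\bf [H1]} gives $k\ge K1$, and $\theta(k+\theta-m)=K\theta$. So $k$, $K\theta$ and $\theta$ are bounded below by positive constants.

We first note that $\lambda(1,m-2\theta)<0$. In case (a), this holds because $P_t$ is compact, so that the supremum is attained. In case (b), it holds because $\theta$ is bounded below.

Next, if $\lambda(d,q)<0$, then $e^{t(dL+q)}$ decays exponentially on $L^\infty$. In case (a), combine the decay on $L^2$ with $|e^{dL+q}f|\le e^{\|q\|_\infty}P_d|f|$. In case (b), testing with indicator functions gives $q-dk\le\lambda(d,q)$ a.e. The assertion then follows from the decay on $L^2$, the variation of constants formula and $\|Kf\|_\infty\le C\|f\|$.

The linearization of \eqref{model} at $(\theta,0,0)$ is triangular. Its diagonal entries are $L+m-2\theta$ and $d_jL+m-\theta$, $j=2,3$. By Proposition \ref{p:theta} and the preceding remarks, it is exponentially stable on $L^\infty$. The remainder is quadratic, so $(\theta,0,0)$ is locally exponentially stable in $L^\infty$. It remains to show that $z=u-(\theta,0,0)$ takes arbitrarily small values in $L^\infty$.

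By part (ii) and continuous dependence, there are $t_n\to\infty$ such that $z(t_n+\cdot)\to0$ in $L^2$, locally uniformly. In case (a), split the variation of constants integral at distance $h$ from its upper limit. For $0<h<1$ this gives
\[
\|z(t_n+1)\|_\infty\le C_h\sup_{0\le t\le1}\|z(t_n+t)\|+Ch .
\]
Hence $\|z(t_n+1)\|_\infty\to0$.

In case (b), $Kz_i(t_n+\cdot)\to0$ in $L^\infty$, locally uniformly. Since $K\theta$ is bounded below, there is $\alpha_1>0$ such that, for each $t_*>1$ and all large $n$, $u_1\ge\alpha_1$ on $[t_n+1,t_n+t_*]$. For $j=2,3$ we have
\[
\partial_t\frac{u_j}{u_1}\le\frac{d_jKu_j}{u_1}-(d_j-1)k\,\frac{u_j}{u_1},\qquad
\partial_tz_1=Kz_1-\Big(\frac{K\theta}\theta+u_1\Big)z_1-u_1(u_2+u_3).
\]
Integrating these relations in turn shows that $\limsup_n\|z(t_n+t)\|_\infty\to0$ as $t\to\infty$. This completes the proof of Theorem \ref{t:main}. \qed

\end{appendices}

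\begin{thebibliography}{99}

\bibitem{CCL} R. S. Cantrell, C. Cosner and Y. Lou, Evolutionary stability of ideal free dispersal strategies in patchy environments, \emph{J. Math. Biol.} 65 (2012), 943--965.

\bibitem{CL} R. S. Cantrell and K.-Y. Lam, On the evolution of slow dispersal in multispecies communities, \emph{SIAM J. Math. Anal.} 53 (2021), 4933--4964.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, Heat kernel estimates for the Dirichlet fractional Laplacian, \emph{J. Eur. Math. Soc.} 12 (2010), 1307--1329.

\bibitem{DHMP} J. Dockery, V. Hutson, K. Mischaikow and M. Pernarowski, The evolution of slow dispersal rates: a reaction diffusion model, \emph{J. Math. Biol.} 37 (1998), 61--83.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Hastings} A. Hastings, Can spatial variation alone lead to selection for dispersal?, \emph{Theoret. Population Biol.} 24 (1983), 244--251.

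\bibitem{HMMV} V. Hutson, S. Mart\'inez, K. Mischaikow and G. T. Vickers, The evolution of dispersal, \emph{J. Math. Biol.} 47 (2003), 483--517.

\bibitem{HMP} V. Hutson, K. Mischaikow and P. Pol\'a\v{c}ik, The evolution of dispersal rates in a heterogeneous time-periodic environment, \emph{J. Math. Biol.} 43 (2001), 501--533.

\bibitem{JPS} Y. Jin, R. Peng and J. Shi, Population dynamics in river networks, arXiv:1904.07395.

\bibitem{LL} K.-Y. Lam and Y. Lou, The principal Floquet bundle and the dynamics of fast diffusing communities, \emph{Trans. Amer. Math. Soc.} 377 (2024).

\bibitem{LX} Liang and Xu, Slow-disperser selection: sufficiently fast competitors or weak spatial heterogeneity, arXiv:2612.44556.

\bibitem{QW} Y. Qi and Y. Wang, A proof of the slow-dispersal conjecture for three competing species, arXiv:2612.21406.

\bibitem{QW2} Y. Qi and Y. Wang, The slow-dispersal conjecture: a criterion involving two eigenvalues, arXiv:2612.47813.

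\bibitem{twopatch} \emph{Selection of the slowest disperser in a two-patch community}, preprint, arXiv:2612.42969.

\bibitem{YL} Yan and K.-Y. Lam, Selection for slow dispersal in multispecies competition: a computer-assisted proof, arXiv:2612.35788.

\bibitem{ZF} G. Zames and P. L. Falb, Stability conditions for systems with monotone and slope-restricted nonlinearities, \emph{SIAM J. Control} 6 (1968), 89--108.

\end{thebibliography}

\end{document}
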